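\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{theorem}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Cp}{\C_p}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Fp}{{\mathbb F}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fm}{\mathfrak m}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Id}{Id}

\title[Polynomial interpolation and dynamical Mordell-Lang]{Periodic points,
polynomial interpolation, and the dynamical Mordell-Lang problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
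We give short proofs of the theorems of Ghioca and Tucker on the
dynamical Mordell-Lang problem near periodic points and on semiabelian
varieties. One elementary proposition on polynomial interpolation covers
both attracting and indifferent points. No linearizing maps, analytic
charts or power series are needed.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $\Phi$ be an endomorphism of a quasiprojective variety $X$ over an
algebraically closed field, and let
$\cO_\Phi(\alpha)=\{\Phi^n(\alpha): n\in\N\}$ be the orbit of a point
$\alpha$. We say that this orbit has the \emph{Mordell-Lang property} if,
for every closed subvariety $V$ of $X$, the set
$\{n\in\N:\Phi^n(\alpha)\in V\}$ is a finite union of progressions
$\ell+k\N$ with $k,\ell\in\N$, where $k=0$ is allowed. The intersection
$V\cap\cO_\Phi(\alpha)$ is then the union of the corresponding orbits
$\cO_{\Phi^k}(\Phi^\ell(\alpha))$. After work of Denis \cite{Denis} and
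Bell \cite{Bell}, Ghioca and Tucker \cite{GT} proposed the following.

\begin{conjecture}
Over $\C$, every orbit has the Mordell-Lang property.
\end{conjecture}

See \cite{book} and \cite{Xie} for surveys. The main results of \cite{GT}
concern orbits that come $p$-adically close to a periodic point. They are
proved by passing to an analytic chart, linearizing the map by a theorem
of Herman and Yoccoz \cite{HY}, and using the fact that the zeros of a
nonzero analytic function are isolated. At an indifferent point the
linearization also needs Yu's bounds for linear forms in $p$-adic
logarithms.

Bell, Ghioca and Tucker \cite{BGT} later proved the conjecture for
\'etale maps by interpolating the orbit analytically, and Poonen
\cite{Poonen} reduced the interpolation to a few lines. The shortest route
we know of in the indifferent case thus consists of a chart, Poonen's
theorem, and Strassmann's theorem on zeros of power series. Poonen's
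theorem requires a map close to the identity, so it does not apply at an
attracting point. There, when the Jacobian is a homothety $\lambda$, one
may replace \cite{HY} by the Koenigs limit $\lim\lambda^{-n}f^n$. One must
still construct a chart, prove convergence, invert the limit, and control
the zeros of an analytic function.

In this paper we dispense with all of these analytic steps. We begin with
the first main theorem of Ghioca and Tucker, \cite[Theorem 1.3]{GT}.
Jacobians act on Zariski tangent spaces, since we shall not need the
nonsingularity assumed in \cite{GT}.

\begin{theorem}
\label{attracting}
Let $\Phi$ be an endomorphism of a quasiprojective variety $X$ over $\Cp$.
Suppose that $\beta\in X(\Cp)$ is fixed by $\Phi^M$, where $M\ge1$, and
that the Jacobian of $\Phi^M$ at $\beta$ is $\lambda\cdot\Id$ with
$0<|\lambda|_p<1$. Then every orbit in $X(\Cp)$ whose $p$-adic closure
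contains $\beta$ has the Mordell-Lang property.
\end{theorem}

Coordinatewise maps of $({\mathbb P}^1)^g$ give \cite[Theorem 1.5]{GT} as
a special case. The next statement contains \cite[Theorem 1.6]{GT}.

\begin{theorem}
\label{indifferent}
Let $\Phi$ be an endomorphism of a quasiprojective variety $X$ over a
number field $K$. Suppose that $\beta\in X(K)$ is fixed by $\Phi^M$, where
$M\ge1$, and that the Jacobian of $\Phi^M$ at $\beta$ is invertible. Then
for all but finitely many primes $p$, and every embedding $K\subset\Cp$,
the point $\beta$ has a $p$-adic neighborhood $\cV_p\subset X(\Cp)$ such
that every orbit meeting $\cV_p$ has the Mordell-Lang property.
\end{theorem}

In \cite{GT} the Jacobian is diagonalizable and its eigenvalues satisfy
$\prod_j\lambda_j^{e_j}\ne\lambda_i$ for all $e_j\in\N$ with
$\sum_j e_j\ge2$. In particular $\lambda_i^2\ne\lambda_i$, so it is
invertible. The remaining theorem of that paper, \cite[Theorem 1.8]{GT},
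follows by the same method.

\begin{theorem}
\label{semiabelian}
Every orbit of a group endomorphism of a complex semiabelian variety has
the Mordell-Lang property.
\end{theorem}

Here is the idea. Let $T$ be pullback by a map with a fixed point at which
the Jacobian is $\lambda\cdot\Id$. Then $T-\lambda^k$ sends functions
vanishing to order $k$ to functions vanishing to order $k+1$. Hence
$(T-1)(T-\lambda)\cdots(T-\lambda^{k-1})F$ is very small, for any regular
function $F$. Its value at a point is also the numerator of the $k$th
coefficient in Newton's interpolation formula for $F$ along the orbit, and
it is small enough to absorb the denominator. So the interpolating
polynomials have integral coefficients, and each zero of $F$ on the orbit
forces one more factor of $p$ into all the other values.

Several ingredients come from earlier work. For $\lambda=1$, our estimate
for $(T-1)^k$ is Poonen's \cite{Poonen}, phrased for an ideal. Counting
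zeros by factoring polynomials is the device of Hansel's proof
\cite{Hansel} of the Skolem-Mahler-Lech theorem. The products
$\prod_j(T-\lambda^j)$ occur in formulas for iterates of formal power
series in one variable; see Kazenas \cite{Kazenas} and Beauduin
\cite[Section 3]{Beauduin}, who traces such formulas to Schr\"oder and
Tambs Lyche. The passage to a periodic residue class in the proof of
Theorem~\ref{semiabelian} follows \cite{BGT}, and for nonsingular $\beta$
the extra generality of Theorem~\ref{indifferent} is already available
from \cite{Poonen}. We add two observations: the Newton coefficients are
integral in the attracting case too, and the argument can be run on
regular functions, so that no chart is needed. Apart from basic facts
about varieties, the proofs of Theorems~\ref{attracting} and
\ref{indifferent} quote nothing.

Section~\ref{attracting points} contains the interpolation argument and
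the proof of Theorem~\ref{attracting}. Theorems~\ref{indifferent} and
\ref{semiabelian} are deduced in Section~\ref{indifferent points}.

\begin{notation}
We put $\N=\{0,1,2,\dots\}$ and $\fo=\{a\in\Cp:|a|_p\le1\}$, where
$|p|_p=1/p$. Rings are commutative with $1$. Empty products equal $1$, and
the zeroth power of an ideal is the whole ring. Equations and congruences
between tuples are read coordinatewise.
\end{notation}

\section{Attracting points}
\label{attracting points}

In the following proposition, $B$ should be thought of as a ring of
functions, $T$ as pullback by a map, and $e$ as evaluation at a point. The
case $\lambda=1$ is used only in Section~\ref{indifferent points}.

\begin{proposition}
\label{key}
Let $R$ be a subring of $\fo$, and let $\lambda\in R$ satisfy
$0<|\lambda|_p<1$ or $\lambda=1$. Let $T:B\lra B$ and $e:B\lra\fo$ be
homomorphisms of $R$-algebras, and let $I$ be an ideal of $B$ with
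\begin{equation}
\label{hyp}
(T-1)B\subset I,\qquad (T-\lambda)I\subset\lambda I^2,\qquad
e(I)\subset p^2\fo.
\end{equation}
Let $F\in B$ and $a_n=e(T^nF)$. If $a_n=0$ for $s$ different values of $n$,
then $a_n\in p^s\fo$ for all $n$. In particular, $\{n:a_n=0\}$ is finite or
equal to $\N$.
\end{proposition}

\begin{proof}
\emph{Step 1: differences.} We have
$(T-\lambda^k)I^k\subset\lambda^kI^{k+1}$ for all $k\in\N$. For $k=0$ this
is assumed. For $k\ge1$ and $u_1,\dots,u_k\in I$, multiply together the
relations $Tu_i\in\lambda(u_i+I^2)$. Setting
$D_k(y)=\prod_{j=0}^{k-1}(y-\lambda^j)$, we get by induction
\begin{equation}
\label{small}
D_k(T)F\in\lambda^{k(k-1)/2}I^k.
\end{equation}

\emph{Step 2: interpolation.} Put $t_0=0$ and $t_{n+1}=\lambda t_n+p$, so
that $t_n=p(1+\lambda+\dots+\lambda^{n-1})$. Since
$t_k-t_j=\lambda^jt_{k-j}$, we have
$$\delta_k:=\prod_{j=0}^{k-1}(t_k-t_j)=\lambda^{k(k-1)/2}\,t_1\cdots t_k.$$
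The product $t_1\cdots t_k$ is $p^k$ times a unit if $|\lambda|_p<1$, and
is $p^kk!$ if $\lambda=1$. Either way it divides $p^{2k}$ in $\fo$. So the
$t_n$ are distinct, and by \eqref{hyp} and \eqref{small}, $\delta_k$
divides $e(D_k(T)F)$.

We construct polynomials $P_k\in\fo[t]$ of degree less than $k$ with
$P_k(t_n)=a_n$ for $n<k$, starting from $P_0=0$. Given $P_k$, let
$b_n=a_n-P_k(t_n)$. Let $S$ be the shift on sequences, $(Sb)_n=b_{n+1}$. As
$t_{n+1}=\lambda t_n+p$, the operator $S-\lambda^j$ turns a polynomial in
$t_n$ of degree at most $j$ into one of degree less than $j$. Therefore
$D_k(S)$ kills the sequence $(P_k(t_n))_n$. Since $D_k$ is monic of degree
$k$ and $b_0=\dots=b_{k-1}=0$, it follows that
$$b_k=(D_k(S)b)_0=(D_k(S)a)_0=e(D_k(T)F).$$
Thus $b_k/\delta_k\in\fo$, and we may take
$$P_{k+1}(t)=P_k(t)+\frac{b_k}{\delta_k}\prod_{j=0}^{k-1}(t-t_j).$$

\emph{Step 3: zeros.} Suppose that $a_{n_1}=\dots=a_{n_s}=0$ with the $n_i$
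distinct. Given $n$, choose $k$ larger than $n,n_1,\dots,n_s$. The monic
polynomial $\prod_i(t-t_{n_i})$ divides $P_k$ in $\fo[t]$. Each
$t_n-t_{n_i}$ lies in $p\fo$, so $a_n=P_k(t_n)\in p^s\fo$.
\end{proof}

To apply this near a fixed point, we only have to clear denominators. For
variables $z=(z_1,\dots,z_g)$, let
$$B=\{P/Q: P,Q\in\fo[z],\ Q(0)=1\},\qquad J=(z_1,\dots,z_g)B.$$
Then $B=\fo+J$, and the elements of $1+J$ are units. Evaluation at a point
of $(p^2\fo)^g$ maps $B$ to $\fo$ and $J$ into $p^2\fo$.

Let $f$ be an endomorphism of a variety $X$ over $\Cp$ fixing a point
$\beta$, and let $\fm$ be the maximal ideal of the local ring at $\beta$.
Choose an affine open neighborhood $U$ of $\beta$ and a closed embedding
$x=(x_1,\dots,x_g):U\lra{\mathbb A}^g$ with $x(\beta)=0$. Note that $g$
may exceed $\dim X$.

\begin{lemma}
\label{scaling}
Suppose that $f^*x\equiv Lx\pmod{\fm^2}$ for a matrix $L$ with entries in
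$\fo$, and let $0\ne c\in\fo$. After multiplying $x$ by a suitable nonzero
constant, the neighborhood
$\cV=\{\gamma\in U(\Cp):x(\gamma)\in(p^2\fo)^g\}$ satisfies
$f(\cV)\subset\cV$, and there is an $\fo$-algebra endomorphism $T$ of $B$
with $Tz\equiv Lz\pmod{cJ^2}$ and
\begin{equation}
\label{pullback}
(T^nF)(x(\gamma))=F(x(f^n(\gamma)))\qquad(F\in B,\ \gamma\in\cV,\ n\in\N).
\end{equation}
\end{lemma}

\begin{proof}
The $x_i$ generate $\fm$. So on some Zariski open neighborhood
$U'\subset U\cap f^{-1}(U)$ of $\beta$ we have
$$x\circ f=Lx+P(x)/Q(x),$$
where $P\in\Cp[z]^g$ has no terms of degree less than $2$, and
$Q\in\Cp[z]$ has $Q(0)=1$. Replacing $x$ by $x/\varepsilon$ replaces $P(z)$
by $P(\varepsilon z)/\varepsilon$ and $Q(z)$ by $Q(\varepsilon z)$. For
small $\varepsilon\neq0$ we thus obtain $P\in c\,\fo[z]^g$, $Q\in\fo[z]$
and $\cV\subset U'(\Cp)$.

The substitution $z\mapsto Lz+P/Q$ sends each $z_i$ into $J$. It therefore
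sends polynomials with constant term $1$ to units, and defines an
endomorphism $T$ of $B$. For $\gamma\in\cV$ we have
$x(f(\gamma))=(Tz)(x(\gamma))\in(p^2\fo)^g$. This gives
$f(\cV)\subset\cV$ and, by iteration, \eqref{pullback}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{attracting}]
Let $f=\Phi^M$. By hypothesis $f^*$ acts on $\fm/\fm^2$ as $\lambda$, so
Lemma~\ref{scaling} applies with $L=\lambda\cdot\Id$ and $c=\lambda$. If
the closure of $\cO_\Phi(\alpha)$ contains $\beta$, then some
$\gamma=\Phi^\ell(\alpha)$ lies in $\cV$. Take $R=\fo$ and $I=J$, and let
$e$ be evaluation at $x(\gamma)$. Then $e(J)\subset p^2\fo$. Also
$(T-1)B\subset J$, since $B=\fo+J$ and $TJ\subset J$. Finally, for $u\in B$,
$$(T-\lambda)(z_iu)=(Tz_i-\lambda z_i)\,Tu+\lambda z_i\,(Tu-u)\in\lambda J^2.$$
So \eqref{hyp} holds.

If $W\subset X$ is closed, then $W\cap U$ is defined by equations $F(x)=0$
with $F\in\fo[z]$. Applying Proposition~\ref{key} and \eqref{pullback} to
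each equation, we find that, with $N=M$,
\begin{equation}
\label{dichotomy}
\{n\in\N:\Phi^{\ell+Nn}(\alpha)\in W\}\ \text{ is finite or equal to }\N.
\end{equation}
Given $V$, take $W=(\Phi^j)^{-1}(V)$ for $j=0,\dots,N-1$. In each
progression $\ell+j+N\N$, the orbit then lies in $V$ either always or only
finitely often. These progressions cover all integers $n\ge\ell$, which
proves the theorem.
\end{proof}

The proof also bounds the number of returns. If $F\in\fo[z]$ is one of the
equations of $W\cap U$ and $F(x(f^m(\gamma)))\ne0$ for some $m$, then the
set in \eqref{dichotomy} has at most $-\log_p|F(x(f^m(\gamma)))|_p$
elements, where $\log_p$ is the real logarithm to base $p$.

\section{Indifferent points}
\label{indifferent points}

We now use Proposition~\ref{key} with $\lambda=1$. As in the last proof,
given $\alpha$ and $V$ it is enough to find $\ell\ge0$ and $N\ge1$ such
that \eqref{dichotomy} holds for each $W=(\Phi^j)^{-1}(V)$.

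\begin{proof}[Proof of Theorem~\ref{indifferent}]
Let $f=\Phi^M$, and take $U$, $x$ and $\fm$ as in
Section~\ref{attracting points}, but over $K$. The $x_i$ define a
surjection $K^g\lra\fm/\fm^2$. The automorphism $f^*$ of $\fm/\fm^2$ lifts
to an automorphism of $K^g$: use the identity on the kernel and $f^*$ on a
complement. Hence $f^*x\equiv Lx\pmod{\fm^2}$ for some $L\in\GL(g,K)$.

For all but finitely many $p$, the entries of $L$ and $L^{-1}$ lie in $\fo$
under every embedding $K\subset\Cp$. Fix such a prime and an embedding. The
ring $(K\cap\fo)/(p^2)$ is finite, so $L^d\equiv\Id\pmod{p^2}$ for some
$d\ge1$. Apply Lemma~\ref{scaling} with $c=p^2$, and let $\cV_p$ be the
resulting neighborhood. Then
$$T^dz\equiv L^dz\equiv z\pmod{p^2B},$$
so $T^d$ induces the identity on $B/p^2B$. With $I=p^2B$, this gives
$(T^d-1)B\subset I$ and $(T^d-1)I\subset I^2$.

If $\gamma=\Phi^\ell(\alpha)$ lies in $\cV_p$, let $e$ be evaluation at
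$x(\gamma)$; then $e(I)\subset p^2\fo$. Proposition~\ref{key} applies to
$T^d$ with $R=\fo$ and $\lambda=1$. Together with \eqref{pullback}, it
gives \eqref{dichotomy} for $N=dM$ and every closed $W$.
\end{proof}

For the last theorem we need two standard facts, which serve only to move
the problem from $\C$ to $\Z_p$.
\begin{enumerate}
\item[(i)] A scheme of finite type over $\C$, together with an unramified
endomorphism, a closed subscheme and a section, is the base change of data
of the same kind over a finitely generated subring of $\C$
\cite[8.8.2, 8.10.5, 17.7.8]{EGA}.
\item[(ii)] A finitely generated subring of $\C$ embeds in $\Z_p$ for some
prime $p$ (\cite{Lech}, \cite{Cassels}; see also \cite[Lemma 3.1]{Bell}).
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{semiabelian}]
Let $\Phi$ be a group endomorphism of a semiabelian variety $A$, let
$\alpha\in A(\C)$, and let $V\subset A$ be closed. The closed subgroups
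$\Phi^n(A)$ decrease, so they stabilize at some $X$. After discarding
finitely many terms of the orbit and replacing $V$ by $V\cap X$, we may
work in $X$. There $\Phi$ is surjective, so its kernel is finite. The
kernel is reduced because the characteristic is zero, so $\Phi:X\lra X$ is
unramified.

By (i) and (ii), the data $X,\Phi,V,\alpha$ descend to a subring
$R_0\subset\C$ which embeds in some $\Z_p$. The section $\Phi^n(\alpha)$
factors through $V$ exactly when it pulls the ideal of $V$ back to the zero
ideal of $R_0$, and this can be tested in any ring containing $R_0$. We may
therefore assume that $X$ is of finite type over $\Z_p$, that $\Phi$ is
unramified, and that $\alpha\in X(\Z_p)$.

Since $X(\Fp)$ is finite, some $\gamma=\Phi^\ell(\alpha)$ reduces to a point
$\xi$ fixed by an iterate $\Phi^M$ with $M\ge1$. Now let $B$ be the local
ring of $X$ at $\xi$, let $\fm$ be its maximal ideal, and let
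$T=(\Phi^M)^*$. As $B$ is Noetherian and $B/\fm=\Fp$, the ring $B/\fm^3$ is
finite, and it is generated as a ring by any set of generators of the ideal
$\fm$. Because $\Phi^M$ is unramified, $T(\fm)$ is such a set. So $T$ is
surjective on $B/\fm^3$, hence permutes it, and
$$(T^d-1)B\subset\fm^3$$
for some $d\ge1$. For $u,v\in\fm$ it follows that
$$(T^d-1)(uv)=(T^du-u)\,T^dv+u\,(T^dv-v)\in\fm^4.$$
The point $\gamma$ is given by a local homomorphism $e:B\lra\Z_p$, so
$e(\fm^2)\subset p^2\Z_p$. Thus \eqref{hyp} holds for $T^d$, with
$R=\Z_p$, $\lambda=1$ and $I=\fm^2$.

The point $\Phi^{\ell+dMn}(\alpha)$ is given by $e\circ T^{dn}$. It factors
through a closed subscheme $W$ exactly when $e(T^{dn}F)=0$ for every $F$ in
the stalk at $\xi$ of the ideal of $W$. Proposition~\ref{key} therefore
gives \eqref{dichotomy} with $N=dM$.
\end{proof}

The group structure was used only to reduce to an unramified map. The rest
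of the argument therefore also proves the theorem of \cite{BGT} for \'etale
endomorphisms of quasiprojective varieties, with no preliminary reduction
to the smooth case.

\end{document}
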